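\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Spin}{\mathbf{Spin}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

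\title[Tits indices of two constructions of $E_8$]{Tits indices of the Tits and Allison--Faulkner constructions of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field of characteristic not $2$ or $3$, we give a necessary and sufficient condition for the Tits construction of $E_8$ to have a parabolic subgroup of type $P_8$, and we compute the Tits index when it does. It follows that the index $E_{8,1}^{133}$ never arises from a reduced Albert algebra, which was known only over fields without odd degree extensions. This index does arise from Albert division algebras, already over $\QQ(x,y)$, and we say exactly when. It also arises from the Allison--Faulkner construction, even over fields without odd degree extensions.
\end{abstract}

\maketitle

\section{Introduction}

The construction of Jacques Tits \cite{Tits} attaches a Lie algebra $T(C,J)$ of type $E_8$ to an octonion algebra $C$ and an Albert algebra $J$. One would like to read off its Tits index from $C$ and $J$, as Skip Garibaldi and Holger Petersson \cite{GP} did for the corresponding construction of $E_6$. Victor Petrov and Simon Rigby proved in \cite[Theorem~4.4]{PR} that the index is never $E_{8,1}^{133}$ if the base field is $2$-special, that is, has no proper extensions of odd degree. Nikita Geldhauser, Alexander Henke and Maksim Zhykhovich \cite[\S4]{GHZ} recently deduced this from a stronger statement about the Rost invariant of $E_7$, under the same hypothesis on the field.

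We settle the question of when this index occurs, over every field of characteristic not $2$ or $3$. The group of $T(C,J)$ has a parabolic subgroup of type $P_8$ if and only if $J$ has a $9$-dimensional subalgebra $\HH(B,\tau)$ with an invertible element $u$ of trace zero such that the norm of $C$ is the Pfister form of the involution $\Int(u)\circ\tau$. In that case we compute the index (Theorem~\ref{thm:main}). It is never $E_{8,1}^{133}$ if $J$ is reduced. This contains the theorem of Petrov and Rigby, since Albert algebras over $2$-special fields are reduced. For division algebras their conclusion fails (Theorem~\ref{thm:division}), and in fact the Tits construction produces all seven Tits indices of type $E_8$ over $\QQ(x,y)$.

One may also ask whether the theorem of Petrov and Rigby extends to the construction of Bruce Allison and John Faulkner \cite{AF}, which accepts twisted forms of a tensor product of two octonion algebras. It does not: in every characteristic other than $2$ and $3$ we obtain the index $E_{8,1}^{133}$ in this way over a $2$-special field (Theorem~\ref{thm:AF}).

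From \cite{PR} we borrow the idea of moving a rational point of $E_8/P_8$ into general position with respect to a subgroup. The subgroup used there has type $D_8$ and has an open orbit. We use $G_2\times F_4$ instead, and show that it moves a general root element into one explicit copy of $\mathfrak{sl}_3$. The pair $(\HH(B,\tau),u)$ is then recovered from the root element by linear algebra over the base field.

Our results determine the Tits index of $T(C,J)$ except when $J$ is reduced and its coordinate algebra shares no quadratic \'etale subalgebra with $C$. In that case the group is anisotropic or has index $E_{8,1}^{91}$, and we have no criterion for deciding which. The direct analogue of the condition in \cite{GP} is then sufficient for isotropy, but we show that it is not necessary (Example~\ref{ex:91}).

\section{Preliminaries}

Throughout, $k$ is a field of characteristic not $2$ or $3$, with separable and algebraic closures $k_s\subset\bar k$. We put $\pf{a_1,\dots,a_r}=\bigotimes\qf{1,-a_i}$ and write $\pi^\circ$ for the pure part of a Pfister form $\pi$. We use the basic theory of quadratic forms \cite{Lam} freely. In particular, isometry and Witt indices can be tested after an extension of odd degree. Generic and reduced traces are denoted by $\tr$.

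\subsection{Tits indices and root elements}\label{sec:indices}
Let $L$ be a Lie algebra of type $E_8$ and $G=\Aut(L)$. If $G$ is neither split nor anisotropic, its index is one of the following, in Bourbaki's numbering \cite{TitsClass}:
\[
\begin{array}{c|ccccc}
\text{index}&E_{8,1}^{133}&E_{8,1}^{91}&E_{8,2}^{78}&E_{8,2}^{66}&E_{8,4}^{28}\\[2pt]\hline
\text{circled vertices}&8&1&7,8&1,8&1,6,7,8
\end{array}
\]
If vertex $1$ is circled, the corresponding Levi subgroup has derived group $\Spin(q)$ for a $14$-dimensional form $q\in I^3(k)$. Then $G$ is split or has index $E_{8,4}^{28}$, $E_{8,2}^{66}$, $E_{8,1}^{91}$ according as the anisotropic part of $q$ has dimension $0$, $8$, $12$, $14$.

A \emph{root element} of $L$ is an element that spans a root space for some maximal torus of $G_{\bar k}$. The root elements of $L_{\bar k}$ form an irreducible cone $\mathcal O$ of dimension $58$, whose projectivisation is the variety of parabolic subgroups of type $P_8$. So vertex $8$ is circled if and only if $L$ contains a root element. In that case $\mathcal O$ is a rational variety, and its $k$-points are dense if $k$ is infinite.

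The next lemma is a special case of a result of Philippe Gille and Nikita Semenov \cite[Corollary~3.5]{GS}. We include a short proof.

\begin{lemma}\label{lem:cubic}
If vertex $8$ is circled over $k$ and vertex $7$ is circled over a cubic extension $F/k$, then vertex $7$ is circled over $k$.
\end{lemma}

\begin{proof}
We may assume that $k$ is infinite. Let $X$ be the variety of parabolic subgroups of type $P_7$ in the Levi subgroup of type $E_7$. Since $R_{F/k}(X_F)$ is rational, there is a point of $X(F)$ whose conjugates $p_1,p_2,p_3$ are pairwise opposite. Over $k_s$, identify the open set of points opposite to $p_3$ with the Albert algebra so that $p_1=0$ and $p_2=1$. The common stabiliser of the three points acts on it as $F_4$, with fixed line $k_s1$. So just one irreducible component of the fixed locus of this stabiliser passes through $p_1$. It is a rational curve, smooth at $p_1$, which contains $p_2$ and, by symmetry, $p_3$. This curve is therefore defined over $k$. Its normalisation is a conic with a point of degree $3$, and hence has a $k$-point.
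\end{proof}

\subsection{Unitary involutions in degree $3$}\label{sec:unitary}
We recall some facts from \cite{HKRT} and \cite[\S\S19,~37]{KMRT}. Let $B$ be an Azumaya algebra of degree $3$ over a quadratic \'etale algebra $Z=k[\sqrt d]$, with a unitary involution $\tau$. The symmetric elements form a Jordan algebra $\HH(B,\tau)$, and these algebras are exactly the forms of $M_3(k)^+$. The quadratic form $\tr(y^2)$ on $\HH(B,\tau)$ is isometric to
\begin{equation}\label{eq:trace}
\qf{1,1,1}\perp\qf{2}\pf{d}\qf{-b,-c,bc}
\end{equation}
for some $b,c\in k^\times$. The Pfister form $\pi(\tau)=\pf{d,b,c}$ is an invariant of $\tau$ and determines its conjugacy class. The algebra $B$ is split by an extension of $k$ of degree $1$ or $3$. If $B$ is split and $\tau$ is adjoint to a hermitian form $h$, then $h$ is similar to $\qf{-b,-c,bc}$, and $h(x,x)$ is a Pfister neighbour of $\pi(\tau)$.

For an invertible $u\in\HH(B,\tau)$, put $\tau_u=\Int(u)\circ\tau$. Then $\HH(B,\tau_u)=u\HH(B,\tau)$, and $\tau_u$ is conjugate to $\tau_{u^{-1}}$.

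\begin{lemma}\label{lem:neighbour}
Let $U\subset\HH(B,\tau)$ be a cubic \'etale subalgebra. The restriction $q$ of $\tr(y^2)$ to $U^\perp$ is a Pfister neighbour of $\pi(\tau)$.
\end{lemma}

\begin{proof}
The trace form of $U$ is $\qf{1,2,2\delta}$, where $\delta$ is its discriminant. Scale \eqref{eq:trace} by $2$, use $\qf{2,2}\simeq\qf{1,1}$, and cancel $\qf{1,2}$. This gives $\qf{\delta}\perp\qf2q\simeq\qf1\perp\pf d\qf{-b,-c,bc}$, which is a subform of $\pi(\tau)$.
\end{proof}

\subsection{Albert algebras}\label{sec:albert}
For the following, see \cite[\S\S37--40]{KMRT}. An Albert algebra $J$ is either a division algebra or \emph{reduced}, that is, of the form $\HH_3(C',\gamma)$ with $C'$ an octonion algebra and $\gamma\in(k^\times)^3$. A division algebra remains one over quadratic extensions and becomes reduced over some cubic extension. There are Pfister forms $\pi_3(J)$ and $\pi_5(J)$, compatible with field extensions, which classify the reduced algebras. If $J=\HH_3(C',\gamma)$ and $n'$ is the norm of $C'$, then
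\[
\pi_3(J)=n',\qquad \pi_5(J)=\varphi_\gamma\otimes n',\qquad\text{where }\varphi_\gamma=\qf{1,\gamma_1\gamma_2,\gamma_2\gamma_3,\gamma_3\gamma_1}.
\]
If $v\in\HH(B,\tau)$ and $\mu\in Z^\times$ satisfy $\Nrd(v)=\mu\bar\mu$, the second Tits construction $J(B,\tau,v,\mu)$ is an Albert algebra containing $\HH(B,\tau)$, and its invariant $\pi_3$ is $\pi(\tau_v)$. It is a division algebra if $\mu\notin\Nrd(B)$.

Given also an octonion algebra $C$ with norm $n$, we denote by $w=w(C,J)$ the dimension of the anisotropic part of $n\perp-\pi_3(J)$. By the linkage theory of Pfister forms \cite[X.5]{Lam}, $w\in\{0,8,12,14\}$, and $w\le12$ if and only if $n$ and $\pi_3(J)$ have a common factor $\pf d$.

\subsection{The Tits construction}
Let $C^\circ$ and $J^\circ$ be the subspaces of trace zero. The Lie algebra
\[
T(C,J)=\Der(C)\oplus(C^\circ\otimes J^\circ)\oplus\Der(J)
\]
has $\Der(C)$ and $\Der(J)$ as commuting subalgebras acting naturally on the middle summand, and
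\begin{equation}\label{eq:bracket}
[a\otimes x,b\otimes y]=\tfrac13\tr(x\cdot y)D_{a,b}+[a,b]\otimes\big(x\cdot y-\tfrac13\tr(x\cdot y)\big)+2\tr(ab)[L_x,L_y].
\end{equation}
Here $L_xy=x\cdot y$ is the Jordan product and $D_{a,b}(z)=[[a,b],z]-3((ab)z-a(bz))$. This is the formula of \cite{Tits} with the middle summand rescaled by $2$.

\subsection{The Allison--Faulkner construction}\label{sec:AF}
We follow the notation of \cite[\S2]{PR}. A bi-octonion algebra $A$ is a form of a tensor product of two octonion algebras, with the product involution. For example, if $E/k$ is quadratic with conjugation $\iota$ and $C$ is an octonion algebra over $E$, the tensors in ${}^\iota C\otimes_EC$ fixed by the switch form a bi-octonion $k$-algebra $N_{E/k}(C)$. For $\gamma\in(k^\times)^3$ there is a $(\ZZ/2\ZZ)^2$-graded Lie algebra of type $E_8$
\[
K(A,-,\gamma)=\mathcal T_I\oplus A[12]\oplus A[23]\oplus A[31],
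\]
in which $a[ij]=-\gamma_i\gamma_j^{-1}\bar a[ji]$ and $[a[ij],b[jl]]=ab[il]$ for distinct $i,j,l$ \cite{AF}. By \cite[Remark~1.9(c)]{All91},
\begin{equation}\label{eq:swap}
T(C,\HH_3(C',\gamma))\simeq K(C\otimes C',-,\gamma)\simeq T(C',\HH_3(C,\gamma)).
\end{equation}
For $\gamma=(1,-1,1)$ one obtains the Tits--Kantor--Koecher algebra $K(A,-)$ \cite[Theorem~2.2]{All91}. It is $\ZZ$-graded, with components of dimensions $14,64,92,64,14$, and the top component is the space of skew elements of $A$.

The hypothesis of the next lemma is modelled on \cite[Theorem~0.2(3)]{GP}, and the description of the Levi subgroup of $K(A,-)$ goes back to \cite{All88}.

\begin{lemma}\label{lem:reduced}
Let $J$ be reduced, and suppose that there is a $2$-fold Pfister form $\varphi$ such that
\begin{equation}\label{eq:GP}
\varphi\otimes\pi_3(J)\simeq\pi_5(J)\qquad\text{and}\qquad\varphi\otimes n\text{ is hyperbolic.}
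\end{equation}
Then vertex $1$ is circled in the index of $T(C,J)$, and the form $q$ of \ref{sec:indices} is similar to $n^\circ\perp-\pi_3(J)^\circ$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\gamma$. Comparing invariants, we get $J\simeq\HH_3(C',\gamma)$ and $\HH_3(C,\gamma)\simeq\HH_3(C,(1,-1,1))$. So $T(C,J)\simeq K(C\otimes C',-)$ by \eqref{eq:swap}. The grading defines a parabolic subgroup of type $P_1$, and the top component $C^\circ\oplus C'^\circ$ is the vector representation of $\Spin(q)$. The group $\Aut(C)\times\Aut(C')$ preserves the grading and hence lies in $\Spin(q)$. Thus $q\simeq\qf\alpha n^\circ\perp\qf\beta\pi_3(J)^\circ$ for some $\alpha,\beta\in k^\times$. As $q$ has trivial discriminant, $-\alpha\beta$ is a square.
\end{proof}

\begin{lemma}\label{lem:division}
If $J$ is a division algebra, vertex $1$ is not circled in the index of $T(C,J)$.
\end{lemma}

\begin{proof}
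Otherwise, after a tower of quadratic extensions, both $T(C,J)$ and $C$ are split while $J$ is still a division algebra. The centraliser in $G$ of a split maximal torus of $\Aut(C)$ is then split. But its derived group is the group of norm isometries of $J$, which is not split because the norm of $J$ is anisotropic.
\end{proof}

\section{Root elements of $T(C,J)$}

\subsection{A basis of the split octonions}
We label Zorn's basis of the split octonion $k$-algebra $O$ as $e_+$, $e_-$ and $c_{ij}$, where $i\ne j$ run over $\{1,2,3\}$. The $e_\pm$ are complementary idempotents. For $j\equiv i+1\pmod3$ we have
\[
c_{ij}\in e_+Oe_-,\qquad c_{ji}\in e_-Oe_+,\qquad c_{ij}c_{ji}=e_+,\qquad c_{ji}c_{ij}=e_-.
\]
For all distinct $i,j,l$ we have $c_{ij}c_{jl}=-c_{jl}c_{ij}=c_{il}$, and the remaining products of the $c_{ij}$ vanish. The norm of $\sum y_{ij}c_{ij}$ is $-\sum_{i<j}y_{ij}y_{ji}$. Each of the assignments
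\begin{equation}\label{eq:auts}
c_{ij}\mapsto t_it_j^{-1}c_{ij}\quad(t_i\ne0),\qquad c_{ij}\mapsto c_{p(i)p(j)}\quad(p\in S_3),\qquad c_{ij}\mapsto-c_{ji}
\end{equation}
extends to an automorphism of $O$. Those of the first kind form a maximal torus.

Put $e=e_+-e_-$. For a matrix $\theta=\diag(\theta_1,\theta_2,\theta_3)$ of trace zero, let $D_\theta$ be the derivation with $D_\theta(e)=0$ and $D_\theta(c_{ij})=(\theta_i-\theta_j)c_{ij}$, and let
\[
\theta'=\diag(\theta_2-\theta_3,\ \theta_3-\theta_1,\ \theta_1-\theta_2).
\]
Matrix units are denoted by $e_{ij}$. Embeddings of Jordan algebras are unital.

\begin{lemma}\label{lem:sl3}
Let $k$ be separably closed and let $\psi\colon M_3(k)^+\to J$ be an embedding. There is an embedding of Lie algebras $\rho_\psi\colon\mathfrak{sl}_3\to T(O,J)$ such that
\[
\rho_\psi(e_{ij})=c_{ij}\otimes\psi(e_{ij}),\qquad
\rho_\psi(\theta)=\tfrac13D_\theta-\tfrac16e\otimes\psi(\theta')+\tfrac12\Delta_\theta
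\]
for $i\neq j$ and diagonal $\theta$, where $\Delta_\theta\in\Der(J)$ induces $\ad\theta$ on $M_3(k)^+$. It takes matrices of rank one to root elements.
\end{lemma}

\begin{proof}
We suppress $\psi$ and put $X_{ij}=c_{ij}\otimes e_{ij}$. For distinct $i,j,l$, formula \eqref{eq:bracket} gives
\[
[X_{ij},X_{jl}]=2c_{il}\otimes\tfrac12e_{il}=X_{il},\qquad[X_{ij},X_{il}]=[X_{ji},X_{li}]=0.
\]
It also gives
\[
[X_{23},X_{32}]=\tfrac13D_{c_{23},c_{32}}+\tfrac16e\otimes\diag(-2,1,1)+2[L_{e_{23}},L_{e_{32}}].
\]
The derivation $D_{c_{23},c_{32}}$ multiplies the generators $c_{23},c_{31},c_{12}$ by $2,-1,-1$, and $[L_x,L_y]=\frac14\ad[x,y]$ on $M_3(k)^+$. So the right side has the stated form for $\theta=e_{22}-e_{33}$. The same holds after permuting the indices cyclically. Since $[e\otimes\theta',X_{ij}]=-(\theta_i-\theta_j)X_{ij}$, an element of this form acts on $X_{ij}$ by $(\frac13+\frac16+\frac12)(\theta_i-\theta_j)=\theta_i-\theta_j$. By the Jacobi identity, the three elements $[X_{i,i+1},X_{i+1,i}]$ commute and have sum zero. This is the multiplication table of $\mathfrak{sl}_3$.

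Write $J$ as a first Tits construction on $M_3(k)^+$ \cite[\S39]{KMRT}. This exhibits a maximal torus of $\Aut(J)$ for which each $e_{ij}$ spans a weight space of $J$, of nonzero weight. So each $X_{ij}$ spans a weight space of $T(O,J)$ for the product of this torus with the one in \eqref{eq:auts}. Hence the $X_{ij}$ are root vectors for any maximal torus of $G$ containing that product. By the relations above, their roots form a subsystem of type $A_2$. The corresponding subgroup $\SL_3$ permutes the rank one matrices of $\mathfrak{sl}_3$ transitively.
\end{proof}

\subsection{Standard root elements}
Let $\Sigma$ be the $4$-dimensional variety of matrices $\xi=(\xi_{ij})\in\mathfrak{sl}_3$ of rank one whose diagonal entries $\theta_i=\xi_{ii}$ are nonzero and pairwise distinct. We always write $\theta$ for the diagonal part of $\xi$. Note that $\xi_{ij}\xi_{ji}=\theta_i\theta_j\ne0$. Since $\theta_1+\theta_2+\theta_3=0$, the six differences $\theta_i-\theta_j$ are nonzero and pairwise distinct. In particular, $\theta'$ has distinct diagonal entries.

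We call $x\in T(C,J)$ \emph{standard} if, over $\bar k$, it equals $\rho_\psi(\xi)$ for some identification of $C$ with $O$, some embedding $\psi$, and some $\xi\in\Sigma$. Standard elements are root elements.

\begin{lemma}\label{lem:recover}
Let $x=\rho_\psi(\xi)$ be a standard element of $T(C,J)$. The image $H$ of $\psi$, the image $U$ of the diagonal matrices, and the line through $\psi(\theta)$ depend only on $x$ and are defined over $k$. If we write $H=\HH(B,\tau)$ over $k$ and $u\in\HH(B,\tau)$ spans this line, then $n\simeq\pi(\tau_u)$.
\end{lemma}

\begin{proof}
Again we suppress $\psi$. The components of $x$ in $\Der(C)$ and $C^\circ\otimes J^\circ$ are
\[
D=\tfrac13D_\theta\qquad\text{and}\qquad-\tfrac16e\otimes\theta'+\sum_{i\ne j}\xi_{ij}c_{ij}\otimes e_{ij}.
\]
Contracting the latter with the trace form of $J$ or the polar form of $n$ gives maps $f\colon J\to C^\circ$ and $f^*\colon C^\circ\to J$ defined over $k$. The kernel of $D$ on $C^\circ$ is spanned by $e$, and its image by the $c_{ij}$. Applying $f^*$ to these two spaces, we obtain the line through $\theta'$ and the span $V$ of the $e_{ij}$, $i\ne j$. Now $U$ is generated by $1$ and $\theta'$, we have $H=U\oplus V$, and $\theta$ spans the orthogonal complement of $\{1,\theta'\}$ in $U$. This proves the first assertion.

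For $y=\sum y_{ij}e_{ij}\in V$ we have $f(y)=\sum\xi_{ij}y_{ji}c_{ij}$, and so
\[
n(f(y))=-\sum_{i<j}\theta_i\theta_jy_{ij}y_{ji}=-\tfrac12\tr(\theta y\theta y).
\]
Thus $n(f(y))$ and $\tr((uy)^2)$ are proportional nondegenerate forms on $V$, both defined over $k$. The space $uV$ is the orthogonal complement of $uU=U$ in $\HH(B,\tau_u)$. By Lemma~\ref{lem:neighbour}, $n$ and $\pi(\tau_u)$ have a common Pfister neighbour, so they are isometric.
\end{proof}

\begin{proposition}\label{prop:dense}
The set of standard elements of $T(C,J)_{\bar k}$ contains a dense open subset of~$\mathcal O$.
\end{proposition}

\begin{proof}
We work over $\bar k$, identify $C$ with $O$, and fix $\psi$. Consider the morphism
\[
\Aut(O)\times\Aut(J)\times\Sigma\to\mathcal O,\qquad(g_1,g_2,\xi)\mapsto(g_1,g_2)\rho_\psi(\xi).
\]
Its image consists of standard elements, and its source has dimension $14+52+4=70$. It suffices to show that the fibres have dimension at most $12$, and by equivariance we need only consider a fibre over a point of $\rho_\psi(\Sigma)$.

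Let $(g_1,g_2,\xi)$ lie in such a fibre. Then $\xi$ is determined by $(g_1,g_2)$. The automorphism $g_1$ permutes the lines $\bar kc_{ij}$, because they are the eigenspaces of $D_\theta$ for its nonzero eigenvalues whenever $\xi\in\Sigma$. Such $g_1$ form a group of dimension $2$. By Lemma~\ref{lem:recover}, $g_2$ stabilises $H$ and $U$. The automorphisms of $H$ stabilising $U$ form a group of dimension $2$, and the pointwise stabiliser of $H$ in $\Aut(J)$ is $\SL_3$ \cite[\S39]{KMRT}. So the fibre has dimension at most $2+2+8=12$.
\end{proof}

\begin{proposition}\label{prop:descent}
Suppose that $J$ contains $H=\HH(B,\tau)$, and that $u\in H$ has trace zero and three distinct nonzero eigenvalues. If $n\simeq\pi(\tau_u)$, then $T(C,J)$ contains a root element.
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the set of lines in $T(O,J)_{k_s}$ spanned by the elements $g\rho_\psi(\xi)$, where $g\in\Aut(O_{k_s})$, the map $\psi\colon M_3(k_s)^+\to H_{k_s}$ is an isomorphism, and $\xi\in\Sigma(k_s)$ satisfies $\psi(\theta)\in k_su$. This set is nonempty and Galois stable. We claim that $\Aut(O_{k_s})$ acts simply transitively on it.

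Two choices of $\psi$ differ by an automorphism $\alpha$ of $M_3(k_s)^+$ that stabilises the diagonal subalgebra. The group of such $\alpha$ is generated by conjugations with diagonal matrices, conjugations with permutation matrices, and the transpose. For each generator,
\[
g\circ\rho_{\psi\alpha}=\rho_\psi\circ(\pm\alpha),
\]
where $g$ is the identity, or the second or third automorphism in \eqref{eq:auts}, respectively, and the sign is minus only for the transpose. Indeed, both sides are Lie algebra homomorphisms and they agree on the $e_{ij}$. So to prove transitivity we may fix $\psi$, and we may scale $\xi$ so that $\psi(\theta)=u$. Two matrices in $\Sigma$ with the same diagonal are conjugate by a diagonal matrix, and this conjugation is induced by the first automorphism in \eqref{eq:auts}. Hence the action is transitive.

If $g$ stabilises the line through $\rho_\psi(\xi)$, it fixes $\rho_\psi(\xi)$, since it fixes the nonzero component $\frac12\Delta_\theta$. It then fixes every $c_{ij}$, so $g=1$. This proves the claim.

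Choose $\ell\in\mathcal Y$. For each $\sigma$ in the Galois group of $k_s/k$ there is a unique $g_\sigma$ with $g_\sigma\sigma(\ell)=\ell$, and these form a cocycle. Twisting $O$ by it gives an octonion $k$-algebra $C''$ such that $\ell$ is spanned by an element of $T(C'',J)$. This element is standard, and Lemma~\ref{lem:recover} shows that the norm of $C''$ is $\pi(\tau_u)$. Therefore $C''\simeq C$.
\end{proof}

\section{Isotropy of the Tits construction}

In this section $C$ is an octonion algebra with norm $n$, $J$ is an Albert algebra, $G=\Aut(T(C,J))$, and $w$ is as in \ref{sec:albert}.

\begin{lemma}\label{lem:phi}
Suppose that $J$ contains $\HH(B,\tau)$, and that $n\simeq\pi(\tau_u)$ for an invertible $u\in\HH(B,\tau)$ of trace zero. Then $w\le12$, and \eqref{eq:GP} holds for $\varphi=\pf{b,c}$, with $b,c$ as in \eqref{eq:trace}.
\end{lemma}

\begin{proof}
All the assertions can be checked after an extension of odd degree. So we may assume that $B=M_3(Z)$ and that $\tau$ is adjoint to the diagonal hermitian form $h$ with entries $\gamma=(-b,-c,bc)$. Then $\varphi\simeq\varphi_\gamma$ and $\HH(B,\tau)=\HH_3(Z,\gamma)$. By the coordinatisation theorem \cite[Chapter~III]{Jac}, $J=\HH_3(C',\gamma)$ for an octonion algebra $C'\supset Z$. Hence $\varphi\otimes\pi_3(J)\simeq\pi_5(J)$. Moreover $\pf d$ divides both $\pi_3(J)$ and $n$, so $w\le12$.

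The involution $\tau_{u^{-1}}$ is adjoint to $h(x,uy)$, so $q(x)=h(x,ux)$ is a Pfister neighbour of $n$. On the standard basis $x_1,x_2,x_3$ of $Z^3$ we have
\[
\sum\gamma_i^{-1}q(x_i)=\tr(u)=0.
\]
Thus $\qf{\gamma_1,\gamma_2,\gamma_3}\otimes n$ is isotropic, and $\varphi\otimes n$ is hyperbolic.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic not $2$ or $3$. Consider the conditions:
\begin{enumerate}[\rm (i)]
\item $G$ has a parabolic subgroup of type $P_8$ defined over $k$;
\item $J$ has a subalgebra $\HH(B,\tau)$, with $(B,\tau)$ as in \ref{sec:unitary}, containing an invertible element $u$ such that $\tr(u)=0$ and $\pi(\tau_u)\simeq n$;
\item $w\le12$, and there is a $2$-fold Pfister form $\varphi$ such that $\varphi\otimes\pi_3(J)\simeq\pi_5(J)$ and $\varphi\otimes n$ is hyperbolic.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. If $J$ is reduced, all three are equivalent. When {\rm(i)} holds, the Tits index of $G$ is as follows:
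\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
&w=0&w=8&w=12\\\hline
J\text{ reduced}&\text{split}&E_{8,4}^{28}&E_{8,2}^{66}\\
J\text{ division}&E_{8,2}^{78}&E_{8,2}^{78}&E_{8,1}^{133}
\end{array}
\]
\end{theorem}

\begin{proof}
If $k$ is finite, everything is split and all the conditions hold, with $u=\diag(1,1,-2)\in M_3(k)^+$. Let $k$ be infinite. If (i) holds, the $k$-points of $\mathcal O$ are dense, so $T(C,J)$ contains a standard element by Proposition~\ref{prop:dense}. Lemma~\ref{lem:recover} then gives (ii). By Lemma~\ref{lem:phi}, (ii) implies (iii).

If $J$ is reduced and (iii) holds, Lemma~\ref{lem:reduced} and \ref{sec:indices} give the first row of the table, and with it (i).

Let $J$ be a division algebra. An element $u$ as in (ii) is not a scalar, so it generates a separable cubic field. Proposition~\ref{prop:descent} now shows that (ii) implies (i). When (i) holds, the index is $E_{8,2}^{78}$ or $E_{8,1}^{133}$ by Lemma~\ref{lem:division}, according as vertex $7$ is circled or not. By Lemma~\ref{lem:cubic}, this can be decided over a cubic extension that makes $J$ reduced. Such an extension does not change $w$, so by the first row vertex $7$ is circled exactly when $w\le8$.
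\end{proof}

\begin{corollary}
The group $G$ has index $E_{8,1}^{133}$ if and only if $J$ is a division algebra, $w=12$, and {\rm(ii)} holds. In particular, this index never arises from a reduced Albert algebra, nor from the Tits construction over a field without cubic extensions. \qed
\end{corollary}

\begin{corollary}\label{cor:isotropy}
If $J$ is a division algebra or $w\le12$, then $G$ is isotropic if and only if {\rm(ii)} holds. If $J$ is reduced and $w=14$, then $G$ is anisotropic or has index $E_{8,1}^{91}$.
\end{corollary}

\begin{proof}
By the theorem and Lemma~\ref{lem:division}, it only remains to exclude the index $E_{8,1}^{91}$ when $J$ is reduced and $w\le12$. In that case some field $k(\sqrt d)$ splits $C$ and $J$, and hence $G$. If the form $q$ of \ref{sec:indices} were anisotropic, $d$ would be a nonsquare and $q$ would be the product of $\pf d$ with a $7$-dimensional form. Its discriminant would then be nontrivial.
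\end{proof}

We now show that the last entry of the table occurs.

\begin{theorem}\label{thm:division}
Let $(B,\tau_0)$ be as in \ref{sec:unitary} over a field $k_0$. Suppose that $B$ is a division algebra, that $\pi(\tau_0)$ is anisotropic, and that $\HH(B,\tau_0)$ contains a cyclic cubic extension $U$ of $k_0$. Let $C$ be the octonion algebra over $k=k_0(x,y)$ with norm $\pi(\tau_0)$. Then there is an Albert algebra $J$ over $k$ such that $T(C,J)$ has index $E_{8,1}^{133}$.
\end{theorem}

\begin{proof}
Choose $u\in U^\times$ of trace zero and put $\tau=(\tau_0)_{u^{-1}}$. Then $U\subset\HH(B,\tau)$ and $\tau_u=\tau_0$. Put $v=x+yu+u^2$ and $\nu=\Nrd(uv)\in k^\times$.

The algebra $B$ stays a division algebra over the residue field of the $(x+\sqrt d)$-adic valuation of $Z(x,y)$. So the reduced norms of $B_k$ have valuations divisible by $3$, and at least one of
\[
\nu^2\qquad\text{and}\qquad\nu^2(x+\sqrt d)/(x-\sqrt d)
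\]
is not a reduced norm. Call it $\mu$. Then $\mu\bar\mu=\nu^4=\Nrd(\nu uv)$, and $J=J(B_k,\tau,\nu uv,\mu)$ is a division algebra with $\pi_3(J)=\pi((\tau_0)_v)$. Condition (ii) of Theorem~\ref{thm:main} holds by construction.

To compute $w$ we may extend scalars from $k_0$ to $U$. Then $U$ becomes the algebra of diagonal matrices, $\tau_0$ becomes adjoint to a diagonal form $\qf{h_1,h_2,h_3}$, and $v=\diag(v_1,v_2,v_3)$. So
\begin{equation}\label{eq:generic}
\pi((\tau_0)_v)\simeq\pf{d,s_1,s_2},\qquad\text{where }s_i=-h_iv_i/h_3v_3.
\end{equation}
The $v_i$ are linearly independent polynomials of degree $1$, so $U(x,y)=U(s_1,s_2)$. If $\pi(\tau_0)=\pf{d,b,c}$, then $n\perp-\pi_3(J)$ is Witt equivalent to
\[
\pf d\otimes\qf{-b,-c,bc,s_1,s_2,-s_1s_2}.
\]
This form is anisotropic over $U((s_1))((s_2))$, as its residue forms are similar to subforms of $\pi(\tau_0)_U$. Hence $w=12$.
\end{proof}

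\begin{example}
Let $U/k_0$ be cyclic cubic, let $Z/k_0$ be a quadratic field extension, and let $z\in Z$ satisfy $z\bar z=1$. The cyclic algebra $B=UZ\oplus UZj\oplus UZj^2$ with $j^3=z$ has a unitary involution $\tau_0$ that fixes $U$ and inverts $j$. Over $U$ it is adjoint to $\qf{1,1,1}$, because the isometry $j$ permutes three orthogonal lines.

Take $k_0=\QQ$, $U=\QQ(\cos\frac{2\pi}7)$, $Z=\QQ(i)$ and $z=(2+i)/(2-i)$. Since $5$ is inert in $U$, $B$ is a division algebra, and $\pi(\tau_0)=\pf{-1,-1,-1}$. So the index $E_{8,1}^{133}$ occurs over $\QQ(x,y)$ with $C$ the classical octonions. The other six indices occur over this field too. With the same $C$, take $J=\HH_3(C',(1,-1,1))$, where the norm of $C'$ is $n$, hyperbolic, $\pf{-1,x,y}$ or $\pf{2,x,y}$. Then $w=0,8,12,14$, and Lemma~\ref{lem:reduced} gives four indices. The algebra $T(C,\HH_3(C,(1,1,1)))$ comes from a compact form over $\QQ$ and is anisotropic. Split octonions and an Albert division algebra give $E_{8,2}^{78}$.

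For an arbitrary field $F$ of characteristic not $2$ or $3$, start instead from $F(s,t)$. Take $U$ induced from a cyclic cubic extension of $F(s)$, $Z=F(\sqrt s,t)$ and $z=(t+\sqrt s)/(t-\sqrt s)$. After adjoining two variables, \eqref{eq:generic} provides an involution fixing $U$ whose Pfister form is anisotropic. So the Tits construction produces $E_{8,1}^{133}$ over the rational function field in six variables over $F$.
\end{example}

\begin{example}\label{ex:91}
For reduced $J$, the existence of a form $\varphi$ satisfying \eqref{eq:GP} is sufficient for isotropy, and by Corollary~\ref{cor:isotropy} it is necessary if $w\le12$. We show that it is not necessary in general.

Over $F_0=F(a_1,\dots,a_4)$, put $\varphi_0=\pf{a_1,a_2}$ and $\eta=\pf{a_3,a_4}$. Let $f\in F_1=F_0(x_1,\dots,x_{12})$ be the generic value of $\varphi_0^\circ\otimes\eta$. Over $k=F_1((t))((s_1))((s_2))$, let $C$ and $C'$ have norms
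\[
n=\eta\otimes\qf{1,t},\qquad n'=\qf{1,-tf}\otimes\qf{1,s_1}\otimes\qf{1,s_2},
\]
and let $J=\HH_3(C',\gamma)$ with $\varphi_\gamma\simeq\varphi_0$. Since $\varphi_0^\circ\otimes n$ represents $tf$, we have $\varphi_0\otimes n\simeq\pf{-tf,c}\otimes n$ for some $c$ \cite[Theorem~X.1.10]{Lam}. The form $\pf{-tf,c}\otimes n'$ is hyperbolic. So Lemma~\ref{lem:reduced} applies to $T(C',\HH_3(C,\gamma))\simeq T(C,J)$, and $G$ is isotropic.

Suppose that $\varphi$ satisfies \eqref{eq:GP} for $(C,J)$. The Witt ring $W(k)$ is a group ring over $W(F_1)$, with generators $\qf t,\qf{s_1},\qf{s_2}$. Setting $s_1=s_2=1$ turns $\varphi$ into $\pf{a,bt^\varepsilon}$ with $a,b\in F_1^\times$ and $\varepsilon\in\{0,1\}$. The equations $\varphi n=0$ and $(\varphi-\varphi_0)n'=0$ give
\[
\pf{a,b}\eta=0,\qquad\pf{a,b(-f)^\varepsilon}=\varphi_0\qquad\text{in }W(F_1).
\]
As $\varphi_0\eta\ne0$, we get $\varepsilon=1$ and $\varphi_0\eta=\pf{a,-f}\eta$. Let $F_2$ be the residue field of the $f$-adic valuation. By Detlev Hoffmann's theorem \cite{Hof}, an anisotropic form of dimension at most $8$ stays anisotropic over the function field of an anisotropic form of dimension greater than $8$. So the $7$-dimensional form $\eta\perp\varphi_0^\circ$ is anisotropic over $F_2$. Now $-a$ is a value of $\varphi_0^\circ$, so up to a square it is a unit whose residue $-\bar a$ is a value of $\varphi_0^\circ$ over $F_2$. The second residue of $\varphi_0\eta$ vanishes, so $\pf{\bar a}\eta=0$ and $\bar a$ is a value of $\eta$. This makes $\eta\perp\varphi_0^\circ$ isotropic over $F_2$, a contradiction.
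\end{example}

\section{Isotropy of the Allison--Faulkner construction}

By \eqref{eq:swap} and Theorem~\ref{thm:main}, a tensor product of two octonion algebras never gives the index $E_{8,1}^{133}$. We show that a twisted form of it can.

\subsection{The Rost invariant}\label{sec:rost}
Let $r(G)$ be the $2$-primary part of the Rost invariant of a group $G$ of type $E_8$. Call a subgroup of $G$ a \emph{root $A_1$} if over $k_s$ it is generated by two opposite root subgroups. We need two standard facts \cite[\S31]{KMRT}, \cite{GMS}, which are used in a similar way in \cite{Gar}. First, if vertex $1$ is circled and $q$ is as in \ref{sec:indices}, then $r(G)$ is the Arason invariant $e_3(q)$. Second, if $\SL_1(Q)\subset G$ is a root $A_1$, then twisting $G$ by the class of $t$ in $H^1(k,\SL_1(Q))=k^\times/\Nrd(Q^\times)$ adds $(t)\cup[Q]$ to $r(G)$.

\begin{lemma}\label{lem:A1}
Let $E=k(\sqrt d)$ be a quadratic field extension, and let $C$ be an octonion algebra over $E$ with an element $s\in C^\circ$ such that $s^2=m\in k^\times$. Put $A=N_{E/k}(C)$. Then the group of $K(A,-,\gamma)$ contains two commuting root $A_1$ subgroups $\SL_1(Q_+)$ and $\SL_1(Q_-)$, where
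\[
Q_+=(-\gamma_1\gamma_2,m),\qquad Q_-=(-\gamma_1\gamma_2,dm).
\]
The product of their central involutions acts as $1$ on $\mathcal T_I\oplus A[12]$ and as $-1$ on $A[23]\oplus A[31]$.
\end{lemma}

\begin{proof}
The algebra $A$ contains the elements
\[
\epsilon_\pm=\tfrac12(1\pm m^{-1}s\otimes s),\qquad y_+=\tfrac12(s\otimes1+1\otimes s),\qquad y_-=\tfrac{\sqrt d}2(s\otimes1-1\otimes s).
\]
The spaces $Z_\pm=k\epsilon_\pm\oplus ky_\pm$ are quadratic \'etale algebras with units $\epsilon_\pm$, where $y_+^2=m\epsilon_+$ and $y_-^2=dm\epsilon_-$. The involution of $A$ restricts to their conjugations.

Over $k_s$ we have $A=C_1\otimes C_2$ and $\mathcal T_I\oplus A[12]\simeq\mathfrak{so}(C_1\perp C_2)$, with $A[12]$ as the off-diagonal block \cite[Proposition~2.11]{PR}. The roots of this subalgebra are $\pm\varepsilon_i\pm\varepsilon_j$, and the roots occurring in $A[23]\oplus A[31]$ have all coordinates $\pm\frac12$. In each $C_i$ write $s=\sqrt m(e_+-e_-)$ with complementary idempotents $e_\pm$. These form a hyperbolic pair, so we may choose the maximal torus so that they have weights $\pm\varepsilon_1$ in $C_1$ and $\pm\varepsilon_5$ in $C_2$. Then $Z_+[12]$ is the sum of the root spaces for $\pm(\varepsilon_1+\varepsilon_5)$, and $Z_-[12]$ is the sum of those for $\pm(\varepsilon_1-\varepsilon_5)$. So these two planes generate the Lie algebras of commuting root $A_1$ subgroups defined over $k$. The sum of the two coroots is $2\varepsilon_1$, which gives the last assertion.

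Finally, let $z\in Z_\pm$. By the relations in \ref{sec:AF}, $\ad(z[12])$ stabilises $Z_\pm[23]\oplus Z_\pm[13]$, and its square acts there as the scalar $-\gamma_1\gamma_2^{-1}N_{Z_\pm/k}(z)$. The Clifford algebra of this binary form is $Q_\pm$. So the $3$-dimensional simple Lie algebra generated by $Z_\pm[12]$ maps isomorphically onto the pure quaternions of $Q_\pm$.
\end{proof}

\begin{theorem}\label{thm:AF}
Every field $F$ of characteristic not $2$ or $3$ is contained in a $2$-special field over which $K(A,-,\gamma)$ has index $E_{8,1}^{133}$ for some bi-octonion algebra $A$ and some $\gamma$.
\end{theorem}

\begin{proof}
Let $k_0=F(d,m,x_1,y_1,x_2,y_2)$ be a rational function field, $E=k_0(\sqrt d)$, and $z_i=x_i+y_i\sqrt d$. Let $C$ be the octonion algebra over $E$ with norm $n=\pf{m,z_1,z_2}$, and put $A=N_{E/k_0}(C)$. The elements $m,z_1,z_2,\iota z_1,\iota z_2$ are independent variables generating $E$ over $F(\sqrt d)$. Hence the anisotropic part of $n\perp-{}^\iota n$ is the $12$-dimensional form
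\[
q_1=\pf m\otimes\big(\pf{z_1,z_2}^\circ\perp-\pf{\iota z_1,\iota z_2}^\circ\big).
\]
Let $k$ be any finite extension of odd degree of $k_0((t))$, and let $G$ be the group of $K(A,-,(1,m,t))$ over $k$. It suffices to show that $G$ has index $E_{8,1}^{133}$, because we can then pass to a $2$-special closure of $k_0((t))$. The field $k$ is complete for a discrete valuation, $t$ has odd valuation, and the residue field has odd degree over $k_0$.

In Lemma~\ref{lem:A1}, the algebra $Q_+=(-m,m)$ is split and $Q_-\simeq(-m,d)$. So the Lie algebra of $G$ contains a root element, and vertex $8$ is circled. Over the unramified extension $Ek$ we have $A\simeq{}^\iota C\otimes C$. By \eqref{eq:swap}, Theorem~\ref{thm:main} and Lemma~\ref{lem:reduced}, $G_{Ek}$ has index $E_{8,2}^{66}$ and anisotropic kernel $\Spin(q_1)$. Thus $G$ has index $E_{8,1}^{133}$ or $E_{8,2}^{66}$.

Suppose that it has index $E_{8,2}^{66}$. Then its anisotropic kernel is $\Spin(q)$ for a $12$-dimensional form $q\in I^3(k)$, and $q_{Ek}$ is similar to $q_1$. Write $q=q'\perp\qf tq''$, where $q'$ and $q''$ are diagonal forms with unit entries. Since $q_{Ek}$ is anisotropic and similar to a form with unit entries, one of $q'$ and $q''$ has dimension zero. So $r(G)=e_3(q)$ has zero residue.

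On the other hand, let $G_1$ be the group of $K(A,-,(1,m,1))$, which is defined over $k_0$. Then $G$ is the twist of $G_1$ by $(t)\in H^1(k,\mu_2)$, where $\mu_2$ acts by sign on $A[23]\oplus A[31]$. By Lemma~\ref{lem:A1}, this $\mu_2$ lies diagonally in the centre of $\SL_1(Q_+)\times\SL_1(Q_-)$. As $Q_+$ is split, $G$ is also the twist by the class of $t$ in $H^1(k,\SL_1(Q_-))$. By \ref{sec:rost},
\[
r(G)=r(G_1)_k+(t)\cup(-m)\cup(d).
\]
The residue of this class is $(-m)\cup(d)$. It is nonzero over $k_0$, and hence over any extension of odd degree. This is a contradiction.
\end{proof}

\end{document}
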